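\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\uosc}{\underline{osc}}
\DeclareMathOperator{\os}{os}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the oscillation criterion for Baire-1/4 functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elementary proof is given of Rosenthal's theorem that a bounded function on a metric space $K$ lies in $B_{1/4}(K)$ exactly when it satisfies the variable oscillation criterion, and that it is then a uniform limit of simple functions with bounded $D$-norms. Each approximating function is written down from finitely many oscillation sets. No higher oscillation functions, partitions of unity or extension theorems are involved. The same argument produces the exact norm formula of Farmaki and Louveau. It also shortens the proofs of the basic structural properties of strong $D$-functions.
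\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $K$ is a non-empty metric space, and $D(K)$ is the complex linear span of the bounded lower semi-continuous functions on $K$. By a theorem of Baire (cf.\ \cite{H}), the members of $D(K)$, or \emph{$D$-functions}, are the pointwise sums $g=\sum\varphi_j$ in which each $\varphi_j$ is continuous and $\sum|\varphi_j|$ is bounded. The norm $\|g\|_D$ is the infimum of $\bigl\|\sum|\varphi_j|\bigr\|_\infty$ over all such series. A function is \emph{simple} if it takes finitely many values. The following class was introduced by Haydon, Odell and Rosenthal \cite{HOR}.

\begin{definition}
A function $f:K\to\mathbb C$ is in $B_{1/4}(K)$ if, for some $\lambda<\infty$, it is a uniform limit of functions of $D$-norm at most $\lambda$. The infimum of these $\lambda$ is $\|f\|_{B_{1/4}}$.
\end{definition}

Membership in this class can be read off from the oscillation of $f$. Upper limits as $y\to x$ will always allow $y=x$, so that $Uw(x)=\limsup_{y\to x}w(y)$ defines the least upper semi-continuous majorant of $w$. For bounded $f:K\to\mathbb C$, put
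\[
\uosc f(x)=\limsup_{y\to x}|f(y)-f(x)|,\qquad \osc f=U\uosc f .
\]
To each finite sequence $s=(\varepsilon_1,\dots,\varepsilon_n)$ of non-negative numbers we attach its sum $|s|$ and an \emph{oscillation set} $K_s$. For the empty sequence these are $0$ and $K$. If $(s,t)$ denotes $s$ followed by the number $t$, then
\[
K_{s,t}=\{x\in K_s:\ \osc(f|K_s)(x)\ge t\}.
\]
These sets are closed; in the notation of \cite{R2}, $K_s=\os_n(f,(\varepsilon_i))$. Finally, let
\[
W(x)=\sup\{|s|:x\in K_s\},\qquad \beta=\sup_K W,\qquad \Lambda=\sup_K\,(|f|+W).
\]
Our purpose is to give a short proof of the following result.

\begin{theorem}\label{main}
For a bounded function $f:K\to\mathbb C$, these conditions are equivalent.
\begin{enumerate}
\item[(a)] $f\in B_{1/4}(K)$.
\item[(b)] $f$ is the uniform limit of a sequence of simple $D$-functions with bounded $D$-norms.
\item[(c)] $\beta<\infty$; that is, the sums $|s|$ with $K_s\ne\emptyset$ are bounded.
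\end{enumerate}
If they hold and $f$ is real, then $\|f\|_{B_{1/4}}=\Lambda$, and the functions in {\rm(b)} can be taken of $D$-norm at most $\Lambda$. In particular,
\begin{equation}\label{bounds}
\max\{\|f\|_\infty,\beta\}\le\|f\|_{B_{1/4}}\le\|f\|_\infty+\beta .
\end{equation}
\end{theorem}

The necessity of (c) goes back to \cite{HOR}, where its sufficiency was left as Problem~8.2. The equivalence of the three conditions is due to Rosenthal \cite[Theorem~2]{R2}, with the estimates
\[
\tfrac12(\|f\|_\infty+\beta)\le\|f\|_{B_{1/4}}\le\|f\|_\infty+3\beta ,
\]
both of which follow from \eqref{bounds}. (Boundedness of $f$ is tacit in his statement. It is forced by (a) or (b), whereas every continuous function satisfies (c).)

The theorem has a second form, in terms of the higher oscillations of \cite{R1}. Let $\osc_0f=0$, and let $\osc_{n+1}f$ be the least upper semi-continuous majorant of
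\[
x\mapsto\limsup_{y\to x}\bigl(|f(y)-f(x)|+\osc_nf(y)\bigr).
\]
Put $\widetilde{\osc}_\omega f=\sup_n\osc_nf$ and $\osc_\omega f=U\widetilde{\osc}_\omega f$.

\begin{corollary}\label{omega}
For bounded $f:K\to\mathbb C$ one has $\|\osc_\omega f\|_\infty=\beta$. Hence $f\in B_{1/4}(K)$ precisely when $\osc_\omega f$ is bounded. For real $f$ in this class,
\[
\|f\|_{B_{1/4}}=\bigl\|\,|f|+\widetilde{\osc}_\omega f\bigr\|_\infty .
\]
\end{corollary}

The first assertion is \cite[Lemma~3]{R2}. The second is in \cite[Theorem~4.3]{R2} and was also found by Farmaki. The norm formula is attributed in \cite{R2} to Farmaki and Louveau, and is published in \cite{F}.

The proof of (c)$\Rightarrow$(b) in \cite{R2} has four stages, for which we give the numbering of that paper. First, the functions $\osc_nf$ are bounded by $\beta$, through repeated extraction of subsequences (Lemma~3.6). Next, $f$ is approximated by a piecewise continuous function, using partitions of unity (Proposition~1.17). The $D$-norm of that function is then estimated by the structure theorem for transfinite oscillations (Theorem~3.2 and Corollary~3.8). Lastly, an extension theorem is used to pass to simple functions (Propositions~1.6, 4.1 and~4.2). The Farmaki--Louveau formula improves the constants, but it is expressed through the $\osc_nf$, so deducing Theorem~\ref{main} from it still requires the first stage.

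The present argument replaces these stages by one observation (Lemma~\ref{key}). Admit only those $s$ whose entries are positive integer multiples of a fixed $\delta$. Under (c), finitely many of these have $K_s\neq\emptyset$. If $h(x)$ is the largest admitted sum $|s|$ with $x\in K_s$, then maximality alone shows that $h+f$ and $h-f$ are upper semi-continuous up to an error $\delta$ (for real $f$). Rounding then gives a simple approximation to $f$. The error is incurred only once, which is why the constant is exact.

\begin{remark}
Several ingredients are borrowed. Inequality \eqref{control} below is an approximate form of the condition $\osc_{\alpha+1}f=\osc_\alpha f$ of \cite{R1}, which has a forerunner in the work of Kechris and Louveau \cite{KL}. The splitting of $f$ into $\frac12(\lambda-h\pm f)$ comes from \cite[Theorem~3.5]{R1}. Rounding to a grid is standard; compare \cite[Lemma~2.3]{CMR}. I was not able to consult the full text of \cite{F}. As I recall it, the proof there uses the envelopes $U(\osc_nf\pm f)$, and Lemma~\ref{round} is related to that device. What I believe to be new is Lemma~\ref{key} and the resulting direct passage from oscillation sets to simple functions.
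\end{remark}

Section~1 contains three elementary lemmas. Section~2 proves Theorem~\ref{main} and then deduces Corollary~\ref{omega}; these two sections use only the definitions above. Section~3, which is not needed for the main theorem, applies the same lemmas to strong $D$-functions.

\section{Preliminaries}

Both directions of the theorem pass through the following notion.

\begin{definition}
Let $f:K\to\mathbb C$ be bounded and $\delta>0$. A \emph{$\delta$-control} of $f$ is a bounded upper semi-continuous function $h\ge0$ such that, for every $x\in K$,
\begin{equation}\label{control}
|f(y)-f(x)|\le h(x)-h(y)+\delta\quad\text{for all $y$ in some neighborhood of $x$.}
\end{equation}
An \emph{exact control} is a function which is a $\delta$-control for every $\delta>0$.
\end{definition}

The first two lemmas will give the necessity of (c).

\begin{lemma}\label{series}
If $\|g\|_D<\lambda$, then $g$ has an exact control $h$ with $h+|g|\le\lambda$.
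\end{lemma}

\begin{proof}
Write $g=\sum\varphi_j$ with $\varphi_j$ continuous and $\sum|\varphi_j|\le\lambda$. Let $h=\lambda-\sum|\varphi_j|$. Then $0\le h\le\lambda-|g|$, and $h$ is upper semi-continuous, being an infimum of continuous functions. For complex $a,b$, the triangle inequality gives
\[
|a-b|\le|a|-|b|+2\min\{|a-b|,|b|\}.
\]
Take $a=\varphi_j(y)$, $b=\varphi_j(x)$ and sum over $j$:
\[
|g(y)-g(x)|\le h(x)-h(y)+2\sum_j\min\bigl\{|\varphi_j(y)-\varphi_j(x)|,\,|\varphi_j(x)|\bigr\}.
\]
For fixed $x$, the last series is dominated by $\sum|\varphi_j(x)|$, and each of its terms tends to $0$ as $y\to x$. Hence so does its sum.
\end{proof}

\begin{lemma}\label{lower}
If $h$ is a $\delta$-control of $f$ and $s$ has length $n$, then $h\ge|s|-n\delta$ on $K_s$.
\end{lemma}

\begin{proof}
For $n=0$ this says $h\ge0$. Suppose $h\ge c$ on $K_s$. By \eqref{control},
\[
\uosc(f|K_s)\le h-c+\delta\quad\text{on }K_s .
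\]
The right side is upper semi-continuous, so it majorizes $\osc(f|K_s)$ as well. Therefore $h\ge c+t-\delta$ on $K_{s,t}$, which is the inductive step.
\end{proof}

The third lemma turns a control into a simple approximation.

\begin{lemma}\label{round}
Let $f$ be real, with a $\delta$-control $h$ satisfying $h+|f|\le\lambda<\infty$. Then some simple $D$-function $\varphi$ has $\|\varphi\|_D\le\lambda$ and $\|f-\varphi\|_\infty\le2\delta$.
\end{lemma}

\begin{proof}
The functions $w_\pm=\frac12(\lambda-h\pm f)$ are non-negative, with $w_+-w_-=f$ and $w_++w_-\le\lambda$. Define
\[
u_\pm=\delta\sum_{j\ge1}\chi_{\Int\{w_\pm\ge j\delta\}},\qquad\varphi=u_+-u_- .
\]
The sums have finitely many non-zero terms, and $u_\pm\le w_\pm$. By \eqref{control}, $w_\pm\ge w_\pm(x)-\delta$ near $x$. So $x\in\Int\{w_\pm\ge j\delta\}$ whenever $j\delta\le w_\pm(x)-\delta$. It follows that $0\le w_\pm-u_\pm\le2\delta$, and thus $|f-\varphi|\le2\delta$.

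For an open set $G$, the functions $\min\{1,n\dist(\cdot,K\setminus G)\}$, read as $1$ if $G=K$, increase to $\chi_G$. Hence $u_+$ and $u_-$ are pointwise sums of series of non-negative continuous functions, and $\|\varphi\|_D\le\|u_++u_-\|_\infty\le\lambda$.
\end{proof}

\section{Oscillation sets and the characterization of $B_{1/4}$}

It remains to obtain controls from condition (c).

\begin{lemma}\label{key}
If $\beta<\infty$, then for each $\delta>0$, $f$ has a simple $\delta$-control $h\le W$.
\end{lemma}

\begin{proof}
Let $S$ consist of the finite sequences $s$, the empty one included, which have entries in $\{\delta,2\delta,3\delta,\dots\}$ and satisfy $K_s\ne\emptyset$. Since $|s|\le\beta$ for $s\in S$, the set $S$ is finite. Put
\[
h(x)=\max\{|s|:\ s\in S,\ x\in K_s\}.
\]
Then $0\le h\le W$. As $h=\max_{s\in S}|s|\chi_{K_s}$ and the $K_s$ are closed, $h$ is simple and upper semi-continuous.

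Fix $x\in K$ and $s\in S$. We claim that
\begin{equation}\label{one}
|f(y)-f(x)|\le h(x)-|s|+\delta\quad\text{for all $y\in K_s$ sufficiently near $x$.}
\end{equation}
If $x\notin K_s$ this is vacuous, because $K_s$ is closed. If $x\in K_s$, then $t=h(x)-|s|+\delta$ is a positive integer multiple of $\delta$, and $|s|+t>h(x)$. The maximality of $h(x)$ therefore forces $x\notin K_{s,t}$. Thus $\uosc(f|K_s)(x)\le\osc(f|K_s)(x)<t$, which gives \eqref{one}.

Since $S$ is finite, a single neighborhood of $x$ serves in \eqref{one} for all $s\in S$. Given $y$ in that neighborhood, choose $s\in S$ with $y\in K_s$ and $|s|=h(y)$. Then \eqref{one} is \eqref{control}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(c)$\Rightarrow$(b). Let $\delta>0$ and take $h$ from Lemma~\ref{key}, so that $h+|f|\le\Lambda<\infty$. If $f$ is real, Lemma~\ref{round} gives a simple function within $2\delta$ of $f$ and of $D$-norm at most $\Lambda$. In particular, $\|f\|_{B_{1/4}}\le\Lambda$. If $f$ is complex, $h$ is also a $\delta$-control of its real and imaginary parts. Treating these separately gives a simple function within $4\delta$ of $f$ and of $D$-norm at most $2\Lambda$.

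(b)$\Rightarrow$(a) holds by definition.

(a)$\Rightarrow$(c). Fix $\lambda>\|f\|_{B_{1/4}}$, a sequence $s$ of length $n$, and $x\in K_s$. Given $\delta>0$, choose $g$ with $\|g\|_D<\lambda$ and $\|f-g\|_\infty\le\delta$. The control $h$ of $g$ from Lemma~\ref{series} is a $3\delta$-control of $f$, and $h+|f|\le\lambda+\delta$. By Lemma~\ref{lower},
\[
|s|+|f(x)|\le h(x)+3n\delta+|f(x)|\le\lambda+(3n+1)\delta .
\]
Letting $\delta\to0$, and then varying $s$, $x$ and $\lambda$, we get $\beta\le\Lambda\le\|f\|_{B_{1/4}}$.

For real $f$ we have now shown $\|f\|_{B_{1/4}}=\Lambda$, and \eqref{bounds} is immediate from the definition of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{omega}]
Suppose $\osc_nf\ge|s|$ on $K_s$. Then $\osc_{n+1}f\ge|s|+\uosc(f|K_s)$ on $K_s$. The left side is upper semi-continuous, so $\uosc$ may be replaced by $\osc$, and $\osc_{n+1}f\ge|s|+t$ on $K_{s,t}$. By induction on the length of $s$, we obtain $\widetilde{\osc}_\omega f\ge W$. In particular, $\osc_\omega f$ is unbounded if $\beta=\infty$.

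If $\beta<\infty$, take $h$ from Lemma~\ref{key}. Induction on $n$, using \eqref{control} and the upper semi-continuity of $h$, gives $\osc_nf\le h+n\delta\le W+n\delta$. Letting $\delta\to0$ with $n$ fixed, we conclude that $\widetilde{\osc}_\omega f=W$. Since $U$ does not change the supremum of a function, $\|\osc_\omega f\|_\infty=\beta$. The other assertions now follow from Theorem~\ref{main}.
\end{proof}

\begin{remark}
The remark after Theorem~4.3 of \cite{R2} expresses doubt that a real $f\in B_{1/4}(K)$ can always be approximated uniformly by \emph{simple} functions of $D$-norm at most $\bigl\||f|+\widetilde{\osc}_\omega f\bigr\|_\infty$. The proof above shows that it can. This also follows from the Farmaki--Louveau formula, by rounding and rescaling.
\end{remark}

\section{An application to strong $D$-functions}

The space $SD(K)$ of \emph{strong $D$-functions} is the $D$-norm closure of the simple $D$-functions (\cite{CMR}, \cite{R2}). The next statement collects Theorem~5, Corollary~6 and Proposition~4.8 of \cite{R2}.

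\begin{theorem}[Rosenthal]\label{strong}
Let $f\in SD(K)$.
\begin{enumerate}
\item[(a)] $|f|\in SD(K)$.
\item[(b)] If $f$ is real, then $\|f\|_D=\|f\|_{B_{1/4}}$. Moreover, for each $\varepsilon>0$ there are non-negative lower semi-continuous $u,v\in SD(K)$ with $f=u-v$ and $\|u+v\|_\infty\le\|f\|_D+\varepsilon$.
\end{enumerate}
\end{theorem}

Here we use Baire's theorem that a non-negative lower semi-continuous function on a metric space is the pointwise limit of an increasing sequence of non-negative continuous functions (cf.\ \cite{H}). It gives $\|u-v\|_D\le\|u+v\|_\infty$ for bounded lower semi-continuous $u,v\ge0$. If a real function $g$ has an exact control $h$ with $h+|g|\le\lambda$, it follows from this and \eqref{control} that
\begin{equation}\label{exact}
\tfrac12(\lambda-h\pm g)\ \text{ are non-negative and lower semi-continuous, and }\ \|g\|_D\le\lambda .
\end{equation}

\begin{proof}[Proof of Theorem \ref{strong}]
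(a) Given $\eta>0$, choose a simple $D$-function $\varphi$ with $\|f-\varphi\|_D<\eta$, and $d>0$ such that distinct values of $\varphi$ are at least $d$ apart. Next choose $0<\tau\le\eta$ with $2\tau\|\varphi\|_D<d\eta$, and a simple $D$-function $\psi$ with $\|f-\psi\|_D<\tau$. A control of $\psi$ also controls $|\psi|$, so $|\psi|$ is a simple $D$-function by Lemma~\ref{series} and \eqref{exact}. Put
\[
g=|f|-|\psi|,\qquad g_1=f-\varphi,\qquad g_2=\psi-\varphi,\qquad g_3=(2\tau/d)\varphi .
\]
Then $|g|\le\tau$, and for all $x,y\in K$,
\[
|g(y)-g(x)|\le\sum_{i=1}^3|g_i(y)-g_i(x)| .
\]
Indeed, the first two terms suffice if $\varphi(y)=\varphi(x)$, and otherwise the third is at least $2\tau$. The $D$-norms of $g_1,g_2,g_3$ are less than $\eta,2\eta,\eta$ respectively. Adding the controls given by Lemma~\ref{series}, we get an exact control of $g$ bounded by $4\eta$. By \eqref{exact}, $\|g\|_D\le5\eta$. As $\eta$ was arbitrary, $|f|\in SD(K)$.

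(b) Suppose first that $f$ is simple, with distinct values at least $d$ apart. By Theorem~\ref{main}, $\beta\le\Lambda=\|f\|_{B_{1/4}}\le\|f\|_D$. Given $c>1$, take $h$ from Lemma~\ref{key} with $\delta=(1-1/c)d$. For $y$ near $x$ we then have
\[
|f(y)-f(x)|\le c\,\bigl(h(x)-h(y)\bigr).
\]
If $f(y)\ne f(x)$, this follows from \eqref{control}, since $\delta\le(1-1/c)|f(y)-f(x)|$. If $f(y)=f(x)$, it holds because the simple upper semi-continuous function $h$ has a local maximum at $x$. Thus $ch$ is a simple exact control of $f$, and $ch+|f|\le c\Lambda$. By \eqref{exact}, $f$ is the difference of two simple non-negative lower semi-continuous functions whose sum is at most $c\Lambda\le c\|f\|_D$. Letting $c\to1$ also gives $\|f\|_D=\|f\|_{B_{1/4}}$.

For general real $f\in SD(K)$, the equality of norms follows by density, because $\|\cdot\|_{B_{1/4}}$ is a norm dominated by $\|\cdot\|_D$. For the decomposition we sum a series, as in \cite[Proposition~4.8]{R2}. Write $f=\sum f_n$, with the $f_n$ real simple $D$-functions and $c\sum\|f_n\|_D\le\|f\|_D+\varepsilon$ for some $c>1$. Split each $f_n=u_n-v_n$ as above, and let $u=\sum u_n$, $v=\sum v_n$. Then $f=u-v$ and $\|u+v\|_\infty\le\|f\|_D+\varepsilon$. Both series converge uniformly, and their sums and tails are non-negative and lower semi-continuous. The $D$-norms of the tails are therefore at most their supremum norms, and so $u,v\in SD(K)$.
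\end{proof}

\end{document}
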